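\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spf}{sf}

\title[Lattice Wilson--Dirac operators on closed manifolds]{The index theorem of lattice Wilson--Dirac operators on closed manifolds, and its mass window on the torus}
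\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We attach a nearest-neighbour Wilson--Dirac operator to any cell decomposition of a closed Riemannian manifold. We prove that it computes the index of the Dirac operator under an explicit condition on the mesh size, the curvature and the mass. For the usual operator on the torus we obtain a mass window whose two ends are optimal to first order in the curvature. The proof lowers the constant in Neuberger's gap estimate from $2+\sqrt2$ to its optimal value $1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{section:1}
Lattice gauge theory replaces the Dirac operator with a finite matrix. A square matrix has Fredholm index zero, so the index must be recovered in another way. On the torus, one adds a Wilson term and a mass term to the difference operator and takes half the signature of the resulting hermitian matrix.

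This integer equals the continuum index when the lattice is fine enough. Proofs were given by Adams~\cite{Ada}, Yamashita~\cite{Yam}, Kubota~\cite{Kub} and Aoki et al.~\cite{AFF1}. Our starting point is the main theorem of \cite{Kub}. It states that, for a fixed connection on the standard torus, the equality holds for all sufficiently small spacings $a$, when the mass is $m/a$ with $0<m<2$ or is a sufficiently large constant. This leaves two questions.

The first is whether the theorem extends to curved manifolds. It is raised in \cite{AFF2}, where the Atiyah--Patodi--Singer index is treated for domains in a flat torus. Lattice fermions on irregular and curved lattices have long been used in physics \cite{CFL,BJK}. The closest mathematical result is due to Furuta--Matsuo~\cite{FM}. They prove an index theorem on any closed manifold for \emph{mesoscopic} Wilson--Dirac operators, which are integral operators on $L^2$, at sufficiently small scales. They also announce a sequel that replaces the integrals with Riemann sums on a sufficiently fine sample. Here we work directly with a finite matrix that has one length scale and couples only adjacent cells. For the cubic lattice it is the usual Wilson--Dirac operator.

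The second question is how fine the lattice must be. The thresholds in \cite{Kub,AFF1} come from limiting arguments and are not explicit. Explicit conditions are known for the invertibility of the matrix \cite{HJL,Neu}, but they do not identify its signature. We give an explicit condition for the index formula itself, and it is weaker than those conditions for invertibility.

\subsection{Statement of the theorems}
Let $M$ be a closed Riemannian manifold of dimension $d$, and let $\cS$ be a $\bZ_2$-graded Dirac bundle on $M$. Thus $\cS$ is a hermitian bundle with a grading $\gamma$, an odd skew-adjoint Clifford action with $c(v)^2=-|v|^2$, and a hermitian connection $\nabla$ for which $c$ and $\gamma$ are parallel. Let $D=\sum_jc(v_j)\nabla_{v_j}$ be the Dirac operator, where $(v_j)$ is an orthonormal frame, and let $\Index D=\operatorname{tr}(\gamma|_{\ker D})$. We write $R$ for the curvature of $\nabla$, and $\|R\|$ for the supremum of $\|R(v,w)\|$ over orthonormal pairs. Parallel transport from $q$ to $p$ along the minimal geodesic, in $\cS$ or in $TM$, is denoted by $\Gamma_{pq}$.

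\begin{defn}\label{dfn:lattice}
A \emph{lattice} on $M$ is a finite set $X\subset M$ together with cells $K_x\ni x$, for $x\in X$. The cells are closures of disjoint connected Lipschitz domains, and they cover $M$. We require that $h_x:=\max_{p\in K_x}\operatorname{dist}(x,p)$ be less than half the injectivity radius.

The \emph{mesh size} of $X$ is the least number $\ell$ such that
\begin{gather}
h_x\le\ell,\qquad h_x^2|\partial K_x|\le\ell|K_x|,\label{eq:mesh1}\\
\int_{K_x}|f|^2\le\ell^2\int_{K_x}|df|^2,\qquad\int_{\partial K_x}|f|^2\le\ell\int_{K_x}|df|^2\label{eq:mesh2}
\end{gather}
for all $x\in X$ and all $f\in H^1(K_x)$ with mean zero.
\end{defn}
The mesh size is always finite. For shape-regular cells it is comparable to the largest diameter, and every $M$ has lattices with arbitrarily small $\ell$ (Subsection~\ref{section:3.4}).

For $x\ne y$ put $F_{xy}:=K_x\cap K_y$, and let $|F_{xy}|$ be its $(d-1)$-dimensional measure. Sums over $y$ run over the \emph{neighbours} of $x$, that is, those $y\neq x$ with $|F_{xy}|>0$. With $n_x$ the outward unit normal of $K_x$, set
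\[\nu_{xy}:=\int_{F_{xy}}\Gamma_{xp}\,n_x(p)\,dp\in T_xM.\]

\begin{defn}\label{dfn:WD}
Equip $\sH^X:=\bigoplus_{x\in X}\cS_x$ with the norm $\|\psi\|^2=\sum_x|K_x||\psi(x)|^2$. The lattice Dirac operator, the Wilson term and the hermitian Wilson--Dirac operator of $X$ are
\begin{align*}
(D^X\psi)(x)&:=\frac1{4|K_x|}\sum_y\big(c(\nu_{xy})\Gamma_{xy}-\Gamma_{xy}c(\nu_{yx})\big)\psi(y),\\
(W^X\psi)(x)&:=\frac1{2|K_x|}\sum_y|F_{xy}|\big(\Gamma_{xy}\psi(y)-\psi(x)\big),\\
D_W^X&:=D^X+\gamma W^X.
\end{align*}
\end{defn}
The operator $D^X$ is odd and self-adjoint, and $W^X$ is even and non-positive. As in \cite{Kub}, for an invertible self-adjoint matrix $A$ we write $\bfI(A)$ for half its signature.

\begin{thm}\label{thm:general}
Let $X$ be a lattice on $M$ with mesh size $\ell$. If $\mu>0$ satisfies
\[25d^2\,\ell\,\|R\|\le\mu\le\frac1{25\,\ell},\]
then $D_W^X+\mu\gamma$ is invertible and $\bfI(D_W^X+\mu\gamma)=\Index D$.
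\end{thm}
The condition does not involve the volume of $M$, the rank of $\cS$, derivatives of the curvature or the spectral gap of $D$. It covers both a constant mass and a mass at the cut-off scale.

Now let $M=\bR^d/\bZ^d$ with its standard frame $(v_j)$. Let $\cS=E\otimes S$, where $E$ is a hermitian bundle with a hermitian connection and $S$ is a graded Clifford module, for instance the spinor module when $d$ is even. We write $D^E$ for the Dirac operator. For $a=1/N$, let $U_j$ be the unitary on $\bigoplus_{x\in a\bZ^d/\bZ^d}E_x$ that transports $\psi(x+av_j)$ to $x$ along the edge. Set
\begin{equation}\label{eq:cubic}
D_W^{a,E}:=\frac1a\sum_jc(v_j)\frac{U_j-U_j^*}2+\frac\gamma a\sum_j\Big(\frac{U_j+U_j^*}2-1\Big).
\end{equation}
For small $a$ this is $D_W^X$ for the lattice of cubes of side $a$ centred at the sites. (In \cite{Kub} the roles of $U_j$ and $U_j^*$ are exchanged, which conjugates the operator by $\gamma$.) Put
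\[\rho_{jk}:=\sup_M\|R(v_j,v_k)\|,\qquad\rho:=\sum_{j<k}\rho_{jk}.\]

\begin{thm}\label{thm:torus}
If $a=1/N$ and $\mu\in\bR$ satisfy
\[a\rho<\mu(2-a\mu),\]
then $D_W^{a,E}+\mu\gamma$ is invertible and $\bfI(D_W^{a,E}+\mu\gamma)=\Index D^E$.
\end{thm}
Thus for the mass $m/a$ it suffices that $a^2\rho<m(2-m)$, and for any constant mass $\mu>0$ it suffices that $a<2\mu/(\rho+\mu^2)$. This contains both parts of the main theorem of \cite{Kub}.

In terms of $\kappa=a^2\rho$ and $m=a\mu$, the window is $|m-1|<\sqrt{1-\kappa}$. Its ends are $\kappa/2+O(\kappa^2)$ and $2-\kappa/2+O(\kappa^2)$. In every even dimension, both are optimal up to the error term (Proposition~\ref{prp:sharp}). We do not determine the exact ends at finite $\kappa$. At $m=1$, our results place the best threshold for $\kappa$ between $1$ and $2\pi/3$. The constants in Theorem~\ref{thm:general} are not optimized.

The proof is organized as follows. In Section~\ref{section:2} a Cayley transform reduces the index formula to one estimate on a resolvent. In Section~\ref{section:3} we identify $-\gamma D_W^X$, up to a curvature error, with the upwind finite volume discretization of $-\gamma D$. The error analysis of such schemes then gives Theorem~\ref{thm:general}. In Section~\ref{section:4} we prove a sharp gap estimate for almost commuting unitaries. We then show that the cubic lattice can be refined without leaving the range of this estimate, which gives Theorem~\ref{thm:torus}. Section~\ref{section:5} treats domain-wall masses and the real, Clifford-equivariant index.

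\section{The index and the Cayley transform}\label{section:2}
In this section we give a criterion for a matrix to compute $\Index D$. Homotopies are always taken through invertible self-adjoint operators. For two invertible self-adjoint matrices on the same space we put $\bfI(A,B):=\bfI(A)-\bfI(B)$. Clifford multiplication shows that $\gamma$ has trace zero on each fibre. Hence $\bfI(A)=\bfI(A,-\gamma)$ on $\sH^X$.

We call an operator $A$ on a graded Hilbert space \emph{$\gamma$-accretive} if $A^*=\gamma A\gamma$ and $\re A\ge0$. Then $\|(A+\mu)^{-1}\|\le1/\mu$ for $\mu>0$. The two examples we need are the skew-adjoint operator $T:=-\gamma D$ and the matrix
\[T^X:=-\gamma D_W^X=-\gamma D^X-W^X.\]
Note that $D_W^X+\mu\gamma=\gamma(\mu-T^X)$.

\begin{lem}\label{lem:trivial}
If $A$ is a $\gamma$-accretive matrix and $\re A-\mu$ is positive definite, then $\gamma(\mu-A)$ is homotopic to $-\gamma$.
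\end{lem}
\begin{proof}
For $0\le t\le1$, the real part of $t(A-\mu)+1-t$ is positive definite. Multiply this path by $-\gamma$.
\end{proof}

\begin{prp}\label{prp:cayley}
Let $\sH\subset L^2(M,\cS)$ be a finite dimensional $\gamma$-invariant subspace with orthogonal projection $\Pi$. Let $A$ be a $\gamma$-accretive operator on $\sH$, and let $\mu>0$. If
\begin{equation}\label{eq:criterion}
\mu\,\big\|(A+\mu)^{-1}\Pi-(T+\mu)^{-1}\big\|<\tfrac12,
\end{equation}
then $\gamma(\mu-A)$ is invertible and $\bfI(\gamma(\mu-A),-\gamma)=\Index D$.
\end{prp}
The involution $J_0$ in the proof is a form of the graph projection of $D$, cf.~\cite{ENN}.
\begin{proof}
Consider the self-adjoint operators
\[J_0:=2\mu\gamma(T+\mu)^{-1}-\gamma,\qquad J_1:=2\mu\gamma(A+\mu)^{-1}\Pi-\gamma\]
on $L^2(M,\cS)$. By assumption $\|J_0-J_1\|<1$. Since $J_0=\gamma(\mu-T)(\mu+T)^{-1}$ and $T$ is skew-adjoint, $J_0$ is unitary.

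Let $\sK_\lambda$ be the spectral subspace of $D^2$ for $[0,\lambda]$. Let $J_0'$ equal $J_0$ on $\sK_\lambda$ and $-\gamma$ on $\sK_\lambda^\perp$. This is a self-adjoint unitary, and $\|J_0'-J_0\|\le2\mu(\mu^2+\lambda)^{-1/2}$. Fix $\lambda$ so large that $\|J_0'-J_1\|<1$. Then the segment from $J_0'$ to $J_1$ is a homotopy. It preserves the finite dimensional space $\sK_\lambda+\sH$ and equals $-\gamma$ on its complement. Hence $J_1$ is invertible and
\begin{equation}\label{eq:compare}
\bfI(J_0|_{\sK_\lambda},-\gamma)=\bfI(J_1|_{\sH},-\gamma).
\end{equation}

On $\ker D$ we have $J_0=\gamma$. On $\sK_\lambda\ominus\ker D$, letting $\mu$ decrease to $0$ gives a homotopy from $J_0$ to $-\gamma$. So the left hand side of \eqref{eq:compare} is $\bfI(\gamma|_{\ker D},-\gamma)=\Index D$.

On $\sH$ we have $J_1=\gamma(\mu-A)(\mu+A)^{-1}$, so $\mu-A$ is invertible. The path $\gamma(\mu-A)(\mu+sA)^{-1}$, $0\le s\le1$, is self-adjoint because $A^*=\gamma A\gamma$. It is a homotopy between $J_1|_\sH$ and $\mu^{-1}\gamma(\mu-A)$. So the right hand side of \eqref{eq:compare} is $\bfI(\gamma(\mu-A),-\gamma)$.
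\end{proof}

\section{The Wilson--Dirac operator as an upwind scheme}\label{section:3}
In this section we verify \eqref{eq:criterion} for $A=T^X$. The energy argument in Subsection~\ref{section:3.3} is the classical one for discontinuous Galerkin methods \cite{JP,EG}, adapted to a bundle and to $H^1$ solutions. For related norm-resolvent convergence, see \cite{CGJ,Nak} on Euclidean lattices and \cite{FM} for mesoscopic operators.

Until the end of Subsection~\ref{section:3.3} we fix $\mu>0$ and assume that
\begin{equation}\label{eq:eps}
\varepsilon:=\max\big\{\ell\mu,\ d^2\ell\|R\|/\mu\big\}\le\tfrac1{25}.
\end{equation}
This is the hypothesis of Theorem~\ref{thm:general}. It implies $\ell^2\|R\|\le1/625$.

\subsection{Radial gauge}
We extend $\psi\in\sH^X$ to the section $p\mapsto\Gamma_{px}\psi(x)$ on each $K_x$, as in \cite{BIKL}. This embeds $\sH^X$ isometrically in $L^2(M,\cS)$. The orthogonal projection $\Pi$ sends $u$ to the averages of $\Gamma_{xp}u(p)$ over the cells.

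\begin{lem}\label{lem:radial}
The following hold.
\begin{enumerate}
\item If $r=\operatorname{dist}(x,p)\le2h_x$ and $w\in T_pM$, then $\|\nabla_w\Gamma_{\bullet x}\|\le r\|R\||w|$.
\item If $p\in F_{xy}$, then $\|\Gamma_{xp}\Gamma_{py}-\Gamma_{xy}\|\le2h_xh_y\|R\|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The Riemann curvature satisfies $c(R^{TM}(v,w)z)=[R(v,w),c(z)]$. So the sectional curvature is at most $2\|R\|$. Let $\xi$ be the unit speed geodesic from $x$ to $p$, and let $Y$ be the Jacobi field along it with $Y(0)=0$ and $Y(r)=w$. The variation formula for parallel transport gives
\[\|\nabla_w\Gamma_{\bullet x}\|\le\int_0^r\|R(\dot\xi,Y)\|\,dt\le\|R\|\int_0^r|Y^\perp|\,dt.\]
Since $r\sqrt{2\|R\|}<\pi/2$, Rauch's comparison theorem shows that $|Y^\perp|$ is non-decreasing on $[0,r]$. Hence $|Y^\perp|\le|w|$.

(2) Taking adjoints if necessary, assume $h_y\le h_x$. The geodesic from $y$ to $p$ has length at most $h_y$ and stays within distance $2h_x$ of $x$. In the trivialization $\Gamma_{\bullet x}$, parallel transport along it is $\Gamma_{xp}\Gamma_{py}\Gamma_{yx}$. By (1), the connection form along it has norm at most $2h_x\|R\|$. So this transport is within $2h_xh_y\|R\|$ of the identity.
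\end{proof}

\subsection{The upwind form}
Put $\sigma(v):=-\gamma c(v)$. This is self-adjoint, $\sigma(v)^2=|v|^2$, and $T=\sum_j\sigma(v_j)\nabla_{v_j}$. Let $\sV:=\bigoplus_xH^1(K_x,\cS)$, on which $T$ acts cell by cell. We write $u_x$ for the component of $u\in\sV$ on $K_x$ and for its boundary values. By Lemma~\ref{lem:radial}\,(1),
\begin{equation}\label{eq:Tpsi}
\|T\psi\|\le d\,\ell\|R\|\|\psi\|\qquad(\psi\in\sH^X\subset\sV).
\end{equation}

Up to null sets, $\partial K_x$ is the disjoint union of the $F_{xy}$, and $n_y=-n_x$ on $F_{xy}$. Hence the projections $P_x:=(1-\sigma(n_x))/2$ satisfy $P_x+P_y=1$ on $F_{xy}$. For $u,w\in\sV$ define
\begin{align}
B(u,w)&:=\langle Tu,w\rangle+\sum_{x,y}\int_{F_{xy}}\langle P_x(u_x-u_y),w_x\rangle\notag\\
&\phantom{:}=\langle Tu,w\rangle+\sum_{\{x,y\}}\int_{F_{xy}}\langle u_x-u_y,P_xw_x-P_yw_y\rangle.\label{eq:B1}
\end{align}
The first sum is over ordered pairs of neighbours, and the second over unordered pairs. Green's formula on each cell gives
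\begin{equation}\label{eq:B2}
B(u,w)=\frac{\langle Tu,w\rangle-\langle u,Tw\rangle}2+\frac12\sum_{x,y}\int_{F_{xy}}\langle u_x-u_y+\sigma(n_x)u_y,w_x\rangle.
\end{equation}
For $w=u$, the terms containing $\sigma(n_x)$ cancel in the real part. Therefore
\begin{equation}\label{eq:jump}
\re B(u,u)=\frac12\sum_{\{x,y\}}\int_{F_{xy}}|u_x-u_y|^2\ge0.
\end{equation}
Define $\tilde T$ on $\sH^X$ by $\langle\tilde T\psi,\phi\rangle=B(\psi,\phi)$. Then $\re\tilde T\ge0$.

\begin{lem}\label{lem:lump}
We have $\|\tilde T-T^X\|\le(d+2)\ell\|R\|\le\varepsilon\mu$.
\end{lem}
\begin{proof}
Comparing \eqref{eq:B2} with Definition~\ref{dfn:WD}, we get
\[\langle(\tilde T-T^X)\psi,\phi\rangle=\frac{\langle T\psi,\phi\rangle-\langle\psi,T\phi\rangle}2+\frac12\sum_{x,y}\langle(\alpha_{xy}+\beta_{xy})\psi(y),\phi(x)\rangle,\]
where
\begin{align*}
\alpha_{xy}&=\int_{F_{xy}}(\Gamma_{xy}-\Gamma_{xp}\Gamma_{py})\,dp,\\
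\beta_{xy}&=\int_{F_{xy}}\Gamma_{xp}\sigma(n_x)\Gamma_{py}\,dp-\frac12\big(\sigma(\nu_{xy})\Gamma_{xy}-\Gamma_{xy}\sigma(\nu_{yx})\big).
\end{align*}
By \eqref{eq:Tpsi}, the first term is at most $d\ell\|R\|\|\psi\|\|\phi\|$ in absolute value. Since $\sigma$ is parallel,
\[\Gamma_{xp}\sigma(n_x)\Gamma_{py}=\sigma(\Gamma_{xp}n_x)\Gamma_{xp}\Gamma_{py}=-\Gamma_{xp}\Gamma_{py}\sigma(\Gamma_{yp}n_y).\]
We average these two expressions and apply Lemma~\ref{lem:radial}\,(2). This shows that $\|\beta_{xy}\|$, like $\|\alpha_{xy}\|$, is at most $2h_xh_y\|R\||F_{xy}|$. By the Cauchy--Schwarz inequality and \eqref{eq:mesh1},
\[\sum_{x,y}|F_{xy}|\,h_x|\phi(x)|\,h_y|\psi(y)|\le\ell\|\phi\|\|\psi\|.\]
This proves the first inequality. The second holds because $d+2\le d^2$ for $d\ge2$, and $R=0$ for $d=1$.
\end{proof}

\subsection{The resolvent estimate}\label{section:3.3}
\begin{prp}\label{prp:resolvent}
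Under \eqref{eq:eps}, we have
\[\mu\,\big\|(T^X+\mu)^{-1}\Pi-(T+\mu)^{-1}\big\|\le\sqrt{5\varepsilon}+\varepsilon.\]
\end{prp}
\begin{proof}
Lemma~\ref{lem:lump} and the resolvent identity give
\[\mu\|(T^X+\mu)^{-1}-(\tilde T+\mu)^{-1}\|\le\varepsilon.\]
Let $f\in L^2(M,\cS)$ have norm $1$, and put
\[u:=(T+\mu)^{-1}f,\quad\psi:=(\tilde T+\mu)^{-1}\Pi f,\quad e:=u-\psi,\quad\eta:=u-\Pi u.\]
It remains to show that $\mu^2\|e\|^2\le5\varepsilon$. We have $\|\psi\|\le1/\mu$. Since $T$ is skew-adjoint, $\|Du\|^2+\mu^2\|u\|^2=1$.

First we estimate $\eta$. The Weitzenb\"ock formula
\[D^2=\nabla^*\nabla+\sum_{j<k}c(v_j)c(v_k)R(v_j,v_k)\]
gives $\|\nabla u\|^2\le1+d^2\|R\|/(2\mu^2)$. Let $g_x(p):=\Gamma_{xp}u(p)\in\cS_x$ and $Q^2:=\sum_x\int_{K_x}|dg_x|^2$. By Lemma~\ref{lem:radial}\,(1), $Q\le\|\nabla u\|+\sqrt d\,\ell\|R\|/\mu$. Hence
\begin{equation}\label{eq:Q}
\mu\ell Q^2\le2\mu\ell+\frac{d^2\ell\|R\|}\mu+2\mu\ell\,\frac{d\ell^2\|R\|^2}{\mu^2}\le3\varepsilon+2\varepsilon^3\le4\varepsilon.
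\end{equation}
Since $\mu\ell\le\varepsilon$, it follows that $\mu\ell Q\le2\varepsilon$. Applying \eqref{eq:mesh2} to the components of $g_x$ minus their means, we get
\begin{equation}\label{eq:eta}
\|\eta\|\le\ell Q,\qquad\sum_x\int_{\partial K_x}|\eta_x|^2\le\ell Q^2.
\end{equation}

Next we estimate $e$. The section $u\in H^1(M,\cS)$ has no jumps, so $B(u,w)=\langle Tu,w\rangle$ for all $w\in\sV$. Hence $B(e,\phi)+\mu\langle e,\phi\rangle=0$ for all $\phi\in\sH^X$. Take $\phi=e-\eta=\Pi u-\psi$. By \eqref{eq:jump} and \eqref{eq:B1},
\begin{align*}
&\mu\|e\|^2+\frac12\sum_{\{x,y\}}\int_{F_{xy}}|e_x-e_y|^2\\
&\qquad=\re\langle Te+\mu e,\eta\rangle+\re\sum_{\{x,y\}}\int_{F_{xy}}\langle e_x-e_y,P_x\eta_x-P_y\eta_y\rangle.
\end{align*}
Here $Te+\mu e=f-T\psi-\mu\psi$. Since $\psi\perp\eta$, and $\|T\psi\|\le\varepsilon$ by \eqref{eq:Tpsi}, the first term on the right is at most $(1+\varepsilon)\|\eta\|$. Since $P_xP_y=0$, the last integrand is at most $\frac12(|e_x-e_y|^2+|\eta_x|^2+|\eta_y|^2)$ in absolute value. The jump terms cancel, and \eqref{eq:Q} and \eqref{eq:eta} give
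\[\mu^2\|e\|^2\le(1+\varepsilon)\mu\ell Q+\tfrac12\mu\ell Q^2\le2\varepsilon(1+\varepsilon)+2\varepsilon\le5\varepsilon.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $\varepsilon\le1/25$ we have $\sqrt{5\varepsilon}+\varepsilon<0.49$. So Proposition~\ref{prp:cayley} applies to $\sH=\sH^X$ and $A=T^X$.
\end{proof}

\subsection{Examples of lattices}\label{section:3.4}
\begin{exm}[Triangulations]
Suppose that each cell is $\Lambda$-bi-Lipschitz to a regular Euclidean simplex of side $s_x$. The Poincar\'e and trace inequalities of the simplex, together with scaling, give $\ell\le C(d,\Lambda)\max_xs_x$. The iterated standard subdivisions of a smooth triangulation \cite[Appendix~II]{Whi} have bounded $\Lambda$, and their diameters tend to zero. So on every closed manifold there are lattices with $\ell\to0$.
\end{exm}

\begin{exm}[Convex cells]\label{exm:convex}
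Let $M$ be a flat torus, and let $K_x$ be convex with diameter $\delta_x$ and inradius $r_x$. Then
\[\ell\le d\max_x\delta_x^2/r_x.\]
Indeed, let $q$ be the centre of an inscribed ball. The divergence theorem for $|f|^2(p-q)$ gives
\[r_x\int_{\partial K_x}|f|^2\le\int_{K_x}\big(d|f|^2+2\delta_x|f||df|\big).\]
Taking $f=1$ gives \eqref{eq:mesh1}. For $f$ with mean zero we use the Payne--Weinberger inequality $\|f\|\le(\delta_x/\pi)\|df\|$ for convex domains \cite{Beb}, and obtain \eqref{eq:mesh2}. In particular, the cubic lattice has $\ell\le2d^2a$.
\end{exm}

\begin{exm}[Random lattices]
Let $X$ consist of $n$ independent uniform points of $\bR^d/\bZ^d$, with their Voronoi cells. Then $D^X$ and $W^X$ are built from the face areas and cell volumes used by Christ--Friedberg--Lee~\cite{CFL}. With probability tending to $1$, all diameters are $O((\log n/n)^{1/d})$.

Put $s=n^{-7/(4d)}$. The probability that some site has two other sites within distance $s$ is $O(n^3s^{2d})=O(n^{-1/2})$. Outside this event each cell contains a half-ball of radius $s/2$, so $r_x\ge s/4$. By Example~\ref{exm:convex}, $\ell=O(n^{-1/(4d)}(\log n)^{2/d})$. So for each $\mu>0$, the formula $\bfI(D_W^X+\mu\gamma)=\Index D$ holds with probability tending to $1$.
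\end{exm}

\section{Almost commuting unitaries and the mass window}\label{section:4}
In this section we prove Theorem~\ref{thm:torus} and examine its optimality. Let $U=(U_1,\dots,U_d)$ be any tuple of unitaries on a finite dimensional Hilbert space $\sE$. With $\sigma_j:=\sigma(v_j)$, define operators on $\sE\otimes S$ by
\begin{gather*}
V_j:=\frac{1-\sigma_j}2U_j+\frac{1+\sigma_j}2U_j^*,\qquad Z_j:=1-V_j,\\
H_m(U):=\gamma\Big(m-\sum_jZ_j\Big).
\end{gather*}
Each $V_j$ is unitary, so $Z_j+Z_j^*=Z_j^*Z_j$, and $\sum_jZ_j$ is $\gamma$-accretive. For the lattice shifts in \eqref{eq:cubic} we have $H_m(U)=aD_W^{a,E}+m\gamma$.

\subsection{The gap estimate}
The operators $V_j$ and the expansion of $H_1(U)^2$ are taken from Neuberger~\cite{Neu}. He separates the cross terms according to their spinor structure and estimates the pieces one by one. We estimate them together.

\begin{lem}\label{lem:pair}
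Let $\epsilon=\|[U_1,U_2]\|$. Then $Z_1^*Z_2+Z_2^*Z_1\ge4-2\sqrt{4+2\epsilon}\ge-\epsilon$.
\end{lem}
\begin{proof}
Put $Y:=2-Z_2^*Z_1=(1+V_1)+V_2^*(1-V_1)$. The left hand side is $4-Y-Y^*$, so it suffices to show that $\|Y\|^2\le4+2\epsilon$. Expanding, we get
\begin{align*}
Y^*Y-4={}&(V_2+V_2^*)-V_1^*(V_2+V_2^*)V_1\\
&+(V_2-V_2^*)V_1-V_1^*(V_2-V_2^*).
\end{align*}
Since $\sigma_1$ and $\sigma_2$ are anticommuting self-adjoint involutions, we can split $S$ so that $-\sigma_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $-\sigma_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then
\[V_1=U_1\oplus U_1^*,\quad V_2+V_2^*=U_2+U_2^*,\quad V_2-V_2^*=-\sigma_2(U_2-U_2^*).\]
With $G:=U_2-U_1^*U_2U_1$, which has norm $\epsilon$, we find
\[Y^*Y-4=\begin{pmatrix}1&0\\0&U_1\end{pmatrix}\begin{pmatrix}G+G^*&G-G^*\\G^*-G&-G-G^*\end{pmatrix}\begin{pmatrix}1&0\\0&U_1^*\end{pmatrix}.\]
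Conjugation by $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ turns the middle matrix into $\left(\begin{smallmatrix}0&2G^*\\2G&0\end{smallmatrix}\right)$, whose norm is $2\epsilon$.
\end{proof}

\begin{prp}\label{prp:gap}
Let $\Delta:=\sum_{j<k}\|[U_j,U_k]\|$. Then $H_1(U)^2\ge1-\Delta$. Moreover, $H_m(U)$ is invertible whenever $\Delta<m(2-m)$.
\end{prp}
\begin{proof}
Using $Z_j+Z_j^*=Z_j^*Z_j$, we get
\[H_1(U)^2=\Big(1-\sum_jZ_j\Big)^*\Big(1-\sum_jZ_j\Big)=1+\sum_{j<k}(Z_j^*Z_k+Z_k^*Z_j).\]
Lemma~\ref{lem:pair}, applied to each pair, gives the first claim. The second follows because $\|H_m(U)-H_1(U)\|=|m-1|<\sqrt{1-\Delta}$.
\end{proof}

\begin{rmk}
The estimate of \cite{Neu} is $H_1(U)^2\ge1-(2+\sqrt2)\Delta$. In dimension four it gives a gap when all plaquette holonomies are within about $1/20.5$ of the identity, and \cite{HJL} requires $1/30$. Proposition~\ref{prp:gap} requires only $1/6$. The coefficient of $\Delta$ cannot be lowered further; see Remark~\ref{rmk:sharp}.
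\end{rmk}

\subsection{Refinement of the lattice}
We now allow different spacings $\ba=(a_1,\dots,a_d)$, with $1/a_j\in\bZ_{>0}$, and write $U^\ba$ for the tuple of shifts of $E$. The holonomy around a rectangle differs from the identity by at most its area times the curvature bound. Hence
\begin{equation}\label{eq:plaquette}
\|[U_j^\ba,U_k^\ba]\|\le a_ja_k\rho_{jk}.
\end{equation}

Craig~\cite{Cra} compares Wilson operators at successive spacings in dimension four by a linear interpolation, under a sufficiently small plaquette bound. The homotopy below instead stays among tuples of unitaries satisfying \eqref{eq:plaquette}. So it needs no hypothesis beyond that of the gap estimate.

\begin{lem}\label{lem:refine}
Suppose that $\sum_{j<k}a_ja_k\rho_{jk}<m(2-m)$, and let $\ba'$ be obtained from $\ba$ by halving one entry. Then $\bfI(H_m(U^{\ba'}))=\bfI(H_m(U^\ba))$.
\end{lem}
\begin{proof}
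We may assume that $a_1$ is halved. Write $U=U^\ba$ and $U'=U^{\ba'}$, acting on $\sE$ and $\sE'$. Identify $\sE'$ with $\sE\oplus\sE$ by restricting $\psi$ and $U_1'\psi$ to the coarse lattice. Then
\[U_1'=\begin{pmatrix}0&1\\U_1&0\end{pmatrix},\qquad U_k'=U_k\oplus\tilde U_k\quad(k\ge2)\]
for some unitaries $\tilde U_k$. The two non-zero entries of $[U_1',U_k']$ are $\tilde U_k-U_k$ and $U_1U_k-\tilde U_kU_1$. So \eqref{eq:plaquette} for $\ba'$ gives
\begin{equation}\label{eq:half}
\|U_k-\tilde U_k\|\le\tfrac12a_1a_k\rho_{1k},\qquad\|U_1U_kU_1^*-\tilde U_k\|\le\tfrac12a_1a_k\rho_{1k}.
\end{equation}

For $0\le t\le\pi/2$ put
\[O_t:=\begin{pmatrix}\cos t&\sin t\\\sin t&-\cos t\end{pmatrix},\qquad U_1(t):=O_t(U_1\oplus1).\]
The involution $O_t$ commutes with $\tilde U_k\oplus\tilde U_k$. Therefore
\begin{align*}
\|[U_1(t),U_k']\|&=\big\|(U_1U_kU_1^*\oplus\tilde U_k)-O_t(U_k\oplus\tilde U_k)O_t\big\|\\
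&=\big\|\big((U_1U_kU_1^*-\tilde U_k)\oplus0\big)-O_t\big((U_k-\tilde U_k)\oplus0\big)O_t\big\|\\
&\le a_1a_k\rho_{1k}
\end{align*}
by \eqref{eq:half}. The commutators among $U_2',\dots,U_d'$ are also bounded by the right hand side of \eqref{eq:plaquette}. By Proposition~\ref{prp:gap}, $H_m(U_1(t),U_2',\dots,U_d')$ is a homotopy.

At $t=\pi/2$ it equals $H_m(U')$. At $t=0$ it equals
\[H_m(U)\oplus H_m(-1,\tilde U_2,\dots,\tilde U_d).\]
In the second summand $Z_1=2$, so $\re\sum_jZ_j\ge2>m$. By Lemma~\ref{lem:trivial}, this summand is homotopic to $-\gamma$ and contributes nothing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Put $m=a\mu$, so that $a^2\rho<m(2-m)$. Invertibility follows from \eqref{eq:plaquette} and Proposition~\ref{prp:gap}. Let $b=2^{-n}a$. Applying Lemma~\ref{lem:refine} $nd$ times gives
\[\bfI(aD_W^{a,E}+m\gamma)=\bfI(bD_W^{b,E}+m\gamma).\]
The set of $m'$ with $b^2\rho<m'(2-m')$ is an interval on which $bD_W^{b,E}+m'\gamma$ is invertible. It contains $m$, and for large $n$ it contains $b$. So the right hand side equals $\bfI(D_W^{b,E}+\gamma)$. For large $n$ this is $\Index D^E$, by Theorem~\ref{thm:general} with $\mu=1$ and Example~\ref{exm:convex}.
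\end{proof}

\subsection{Optimality}
\begin{prp}\label{prp:sharp}
Let $d$ be even and let $S$ be the spinor module.
\begin{enumerate}
\item There is a line bundle $E$ with connection such that $\Index D^E=\pm1$ and, for every $N\ge2$,
\[\bfI(D_W^{a,E}+\mu\gamma)=0\quad\text{whenever}\quad a\mu<\frac{a^2\rho}{2(1+2a^2\rho/d)}.\]
\item Let $N$ be even, $0<\kappa\le2\pi$ and $2-2\sin(\kappa/4)<m<2$. There is a connection on the trivial line bundle $E$ such that $a^2\rho<\kappa$ and $D_W^{a,E}+\frac ma\gamma$ is not invertible.
\end{enumerate}
\end{prp}
\begin{proof}
(1) Let $E$ be the external product of $d/2$ line bundles of degree one and constant curvature on $\bR^2/\bZ^2$. Then $\Index D^E=\pm1$ and $\rho=\pi d$. Put $\theta:=2\pi a^2=2a^2\rho/d<\pi$ and $\tau:=\tan(\theta/2)$. Write $U_j=C_j+iS_j$ with $C_j,S_j$ self-adjoint, and put $w:=2-C_1-C_2$.

The relation $U_1U_2=e^{\pm i\theta}U_2U_1$ gives $\pm i[S_1,S_2]=\tau(C_1C_2+C_2C_1)$. We also have $S_j^2\le2(1-C_j)$, and $S_1^2+S_2^2\ge\pm i[S_1,S_2]$ for both signs. Hence
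\[2w\ge\tau(C_1C_2+C_2C_1)\ge\tau\big((2-w)^2-2\big)\ge\tau(2-4w).\]
So $w\ge\tau/(1+2\tau)\ge\theta/(2+2\theta)$. Summing over the $d/2$ factors, we get
\begin{equation}\label{eq:wilson}
\re\sum_jZ_j\ge\frac{a^2\rho}{2(1+\theta)}.
\end{equation}
The claim follows from Lemma~\ref{lem:trivial}.

(2) Write $m=2-2\sin\alpha$ with $0<\alpha<\kappa/4$. Let $t_j$ be the ordinary shifts, and let $s(x):=(-1)^{N(x_1+x_2)}$. Consider the lattice gauge field
\[U_1=e^{i\alpha s}t_1,\qquad U_2=e^{-i\alpha s}t_2,\qquad U_k=t_k\quad(k\ge3).\]
Its edge phases on $\bR^2/\bZ^2$ form a real cellular $1$-cochain, whose coboundary is $\pm4\alpha$ on each plaquette. Choose a smooth $2$-form $\omega$ with these plaquette integrals and with $\sup|\omega|<\kappa/a^2$. By de Rham's theorem, $\omega$ has a smooth primitive whose edge integrals are the given phases. Its pull-back to $M$ defines a connection with shifts $U_j$ and with $a^2\rho<\kappa$.

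Now restrict to functions that depend only on the parities of $Nx_1$ and $Nx_2$. On this invariant subspace $U_1^2=U_2^2=1$, and $U_k=1$ for $k\ge3$. Hence $\sum_jZ_j=2-U_1-U_2$ there. Moreover
\[(U_1+U_2)^2=2+2\cos(2\alpha)\,t_1t_2,\]
which has the eigenvalue $4\sin^2\alpha$. Since $U_1+U_2$ anticommutes with $s$, it has the eigenvalue $2\sin\alpha$. Thus $m$ is an eigenvalue of $\sum_jZ_j$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
In the second example $\Delta=2\sin2\alpha$ for small $\alpha$, and $H_1(U)^2$ has the eigenvalue $(1-2\sin\alpha)^2=1-\Delta+O(\Delta^2)$. So the coefficient of $\Delta$ in Proposition~\ref{prp:gap} is optimal. Taking $m=1$ in (2) gives the upper bound $2\pi/3$ quoted in Section~\ref{section:1}.
\end{rmk}

\begin{rmk}
The mesh size in Theorem~\ref{thm:general} cannot be replaced by the largest diameter of a cell. Take the bundle of Proposition~\ref{prp:sharp}\,(1). Corrugate the faces of the cubes periodically, with small amplitude and fixed boundary, so that their areas are multiplied by $r$. The volumes and the vectors $\nu_{xy}$ do not change. Hence $D^X$ is unchanged and $W^X$ is multiplied by $r$. By \eqref{eq:wilson} and Lemma~\ref{lem:trivial}, for any given $\mu$ we have $\bfI(D_W^X+\mu\gamma)=0\ne\Index D^E$ once $r$ is large.
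\end{rmk}

\section{Generalizations}\label{section:5}
We give two extensions. On the flat torus, in the limit of small spacing, they were obtained in \cite{AFF2} and \cite{Kub,AFF1} respectively.

\subsection{Domain-wall masses}
Let $M$ and $\cS$ be as in Theorem~\ref{thm:general}, and let $\varphi\in L^\infty(M,\bR)$. Write $\bar\varphi=\Pi\varphi\Pi$ for multiplication by the averages of $\varphi$ over the cells. Put $\varphi_t:=t\varphi-(1-t)$ for $0\le t\le1$.

\begin{thm}\label{thm:wall}
Suppose that $D+\varphi\gamma$ is invertible. There is $\ell_0>0$ such that, for every lattice with mesh size $\ell<\ell_0$, the matrix $D_W^X+\bar\varphi\gamma$ is invertible and
\[\bfI(D_W^X+\bar\varphi\gamma)=\spf\{D+\varphi_t\gamma\}_{0\le t\le1}.\]
\end{thm}
\begin{proof}
Put $G:=(D-\gamma)^{-1}=-(T+1)^{-1}\gamma$ and $G^X:=(D_W^X-\gamma)^{-1}\Pi$. By Proposition~\ref{prp:resolvent}, $\|G^X-G\|\to0$ as $\ell\to0$. Let
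\[A_t:=D+\varphi_t\gamma,\qquad A_t^X:=D_W^X+\bar\varphi_t\gamma,\qquad b_t:=(\varphi_t+1)\gamma-i.\]
The operator $1+Gb_t$ has the inverse $1-(A_t-i)^{-1}b_t$, which is bounded uniformly in $t$. Hence
\[(A_t^X-i)^{-1}\Pi=(1+G^Xb_t)^{-1}G^X\longrightarrow(1+Gb_t)^{-1}G=(A_t-i)^{-1}\]
in norm, uniformly in $t$. So the unitaries $1+2i(A_t^X-i)^{-1}\Pi$ converge uniformly to the Cayley transforms $1+2i(A_t-i)^{-1}$.

All these unitaries are compact perturbations of $1$. At $t=0,1$ the limits do not have $-1$ in their spectra. The spectral flow is the net number of eigenvalues of the Cayley transform that cross $-1$, and this number is invariant under homotopies whose endpoints avoid $-1$ \cite{BLP}. So for small $\ell$ the matrix $A_1^X$ is invertible, and
\[\spf\{A_t\}=\spf\{A_t^X\}=\bfI(A_1^X)-\bfI(A_0^X).\]
Finally, $\bfI(A_0^X)=0$ by Lemma~\ref{lem:trivial}.
\end{proof}

Suppose that a hypersurface splits $M$ into $M_+$ and $M_-$, with product structure near it and invertible boundary operator. Take $\varphi=\pm m$ on $M_\pm$ with $m$ large. By \cite{FFM}, the right hand side is then the Atiyah--Patodi--Singer index of $M_+$, up to the sign convention for the spectral flow. So Theorem~\ref{thm:wall} gives a lattice formula for this index on curved manifolds, as asked in \cite{AFF2}.

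\subsection{Real and Clifford-equivariant index}
Suppose that $\cS$ is real and carries parallel, odd, self-adjoint involutions $e_1,\dots,e_k$, which anticommute with each other and with every $c(v)$. In the setting of Theorem~\ref{thm:torus} we assume that $E$ and $S$ are real and that the $e_i$ act on $S$.

Consider invertible self-adjoint operators $A,B$ on a finite dimensional real module over the $e_i$, both anticommuting with every $e_i$. Their signs define Karoubi's difference class $\bfI_k(A,B)\in\KO^{-k}(\mathrm{pt})$ \cite[Section~III.4]{Kar}. This class is additive under direct sums, is invariant under homotopies of such operators, and vanishes if $A=B$. The Clifford index of $D$ is $\Index_kD=\bfI_k(\gamma|_{\ker D},-\gamma|_{\ker D})$.

\begin{thm}
Under the hypothesis of Theorem~\ref{thm:general}, we have
\[\bfI_k(D_W^X+\mu\gamma,-\gamma)=\Index_kD.\]
Under the hypothesis of Theorem~\ref{thm:torus}, the same formula holds for $D_W^{a,E}$ and $D^E$.
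\end{thm}
\begin{proof}
The estimates apply to the complexification. The operators $T$, $T^X$, $\Pi$, $Z_j$ and $O_t$ are real and commute with the $e_i$, while $\gamma$ anticommutes with them. So the subspaces used in Proposition~\ref{prp:cayley} are modules over the $e_i$, and every homotopy in Sections~\ref{section:2} and~\ref{section:4} is real and anticommutes with the $e_i$. Those proofs use only the three properties of $\bfI(\,\cdot\,,-\gamma)$ listed above. They therefore apply to $\bfI_k(\,\cdot\,,-\gamma)$.
\end{proof}

\end{document}
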